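\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theo}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title{\textbf{Finite phylogenetic complexity and switches\\ in pairs of columns}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Micha{\l}ek and Ventura that every finite abelian group has finite phylogenetic complexity. The proof yields an explicit bound.
\end{abstract}

\noindent{\footnotesize 2020 \emph{Mathematics Subject Classification}. Primary 52B20, Secondary 14M25, 13P25.}

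\section{Introduction}

The purpose of this note is to give a short, effective proof that group-based phylogenetic models are defined by equations of bounded degree. Such a model is a toric variety determined by a finite abelian group $G$ and a tree. Sturmfels and Sullivant \cite{SS} showed that its equations can be assembled from quadrics and from the equations for the claw trees $K_{1,n}$. They introduced the \emph{phylogenetic complexity} of $G$ to measure the degrees of the latter. The definition requires no phylogenetics, and we refer to \cite{SS} for the statistical background.

\begin{definition}[{\bf Flow}]
A \emph{flow} of length $n$ is a tuple $f=(f_1,\dots,f_n)\in G^n$ with $f_1+\dots+f_n=0$.
\end{definition}

The ideal $I_n=I(X(G,K_{1,n}))$ of the model on $K_{1,n}$ is the kernel of the homomorphism
\[
\CC[z_f : f \text{ a flow of length } n]\longrightarrow \CC[t_{i,g}: 1\le i\le n,\ g\in G],
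\qquad z_f\longmapsto t_{1,f_1}\cdots t_{n,f_n}.
\]

\begin{definition}[{\bf Phylogenetic complexity} \cite{SS}]
Let $\phi(G,n)$ be the least $e\ge 0$ such that $I_n$ is generated in degrees at most $e$. The \emph{phylogenetic complexity} of $G$ is $\phi(G)=\sup_n\phi(G,n)$.
\end{definition}

We prove the following statement, whose last assertion is the main theorem of Micha{\l}ek and Ventura \cite{MV}.

\begin{theo}[{\bf Theorem \ref{thm:main}}]
Let $G$ be an abelian group of finite order $q$. Then
\[
\phi(G,n)\le\max\{4q^2,\ \phi(G,n-1)\}\qquad\text{for all } n\ge 32q^6 .
\]
In particular, $\phi(G)$ is finite.
\end{theo}

In Remarks \ref{rem:bound} and \ref{rem:stable} we also obtain $\phi(G)\le\exp(O(q^7\log q))$ and $\phi(G)=\phi(G,32q^6)$. Earlier degree bounds, all uniform in the tree, are collected in the table below.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Group & The equations define & Degree & Reference\\
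\hline
$\ZZ_2$ & the ideal & $2$ & \cite{SS}\\
$\ZZ_3$ & the ideal & $3$ & \cite{M17}\\
$\ZZ_2\times\ZZ_2$ & the ideal & $4$ & \cite{MV19}\\
$\ZZ_p$, $p$ prime & the ideal & bounded & \cite{M17}\\
\hline
any $G$ & the variety on an open set & at most $|G|$ & \cite{CFM}\\
any $G$ & the variety as a set & bounded & \cite{DE}\\
any $G$ & the projective scheme & bounded & \cite{M13}\\
any $G$ & the ideal & bounded & \cite{MV}\\
\hline
\end{tabular}
\end{center}

To our knowledge, the proof in \cite{MV} has been the only one for general $G$, and it states no explicit bound. It writes a binomial as two tables of flows, makes the tables agree on two columns by quadratic moves, and then adds these columns together to lower $n$. We keep this plan, which goes back to Micha{\l}ek \cite{M13,M17}. Its difficult part is to make two columns agree. In \cite[Lemmas 3.4 and 3.9--3.11]{MV} this is done by spreading the rare group elements evenly over the rows, separating them by a double induction over nested subdivisions of both tables, and finally adjusting the frequent elements.

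We replace all of these steps by one descent. The columns are grouped into pairs once and for all, and at most three quadratic moves improve two of the pairs without harming any other. The descent and the two lemmas behind it, Lemmas \ref{lem:profiles} and \ref{lem:double}, are the contribution of this note. They use several known devices. Lemma \ref{lem:blocks} is a form of the zero-sum argument in \cite[Lemma 3.3]{MV}, and we use it much as \cite[Section 7]{M13} uses the zero flow to produce flows of small support. Double counting to find a row with many frequent entries, and exchanges on two columns whose effects cancel, both appear in \cite{MV}; for the latter see also \cite{M13,M17}. The first case in the proof of Lemma \ref{lem:profiles} is the classical argument connecting two-way contingency tables with given margins.

Section \ref{sec:tables} recalls the language of tables. Section \ref{sec:main} explains the idea and then gives the proof, which uses no outside result except the Hilbert Basis Theorem. Section \ref{sec:open} discusses two conjectures.

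\section{Ideals, Tables and Moves}\label{sec:tables}

Throughout, $G$ is an abelian group of finite order $q$.

\begin{definition}[{\bf Tables, Moves}]
A \emph{table} is a $d\times n$ matrix whose rows are flows. Two tables of the same size are \emph{compatible} if one arises from the other by permuting the entries within each column. A \emph{move of degree at most $e$} replaces a table by a compatible table that differs from it in at most $e$ rows. For $e=2$ the move is called \emph{quadratic}.
\end{definition}

Rows in different positions count as distinct, even if they are equal as flows. If two rows have the same sum over some set of columns, then exchanging their entries in these columns is a quadratic move. All our quadratic moves will be of this kind.

The next lemma is the standard link between moves and generators \cite[Theorem 3.1]{DS}.

\begin{lemma}\label{lem:markov}
Let $e\ge2$. Then $\phi(G,n)\le e$ if and only if any two compatible tables with $n$ columns are connected by moves of degree at most $e$.
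\end{lemma}

\begin{proof}
Let $z^T$ be the product of the variables $z_f$ over the rows $f$ of $T$. This monomial determines $T$ up to the order of the rows, which can be changed by quadratic moves. As the kernel of a monomial map, $I_n$ is spanned by the binomials $z^T-z^{T'}$ with $T,T'$ compatible. Hence the ideal generated by its elements of degree at most $e$ is spanned by the binomials of moves of degree at most $e$. A difference of two monomials lies in this span exactly when a chain of such moves joins them.
\end{proof}

\section{Finiteness of phylogenetic complexity}\label{sec:main}

\subsection{Idea of the proof}

We look at a table two columns at a time.

\begin{definition}[{\bf Blocks, Profiles}]
For $1\le k\le\lfloor n/2\rfloor$, \emph{block $k$} consists of the columns $2k-1$ and $2k$. If $n$ is odd, the last column forms one further block. A \emph{pattern} is an element of $G\times G$, and a \emph{profile} is a multiset of $d$ patterns. For a $d\times n$ table $T$ and $k\le\lfloor n/2\rfloor$, the profile $M_k(T)$ consists of the patterns that the rows of $T$ show in block $k$.
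\end{definition}

We also regard a profile as a $G\times G$ matrix of multiplicities, whose row and column sums are its \emph{margins}. If $T_0$ and $T_1$ are compatible, then $M_k(T_0)$ and $M_k(T_1)$ have the same margins. To lower $n$ it is enough to make these two profiles equal for a single $k$. We change profiles by the following operation.

\begin{definition}[{\bf Switch}]
Let $P=(a,b)$ and $Q=(x,y)$ be distinct patterns occurring in a profile, and suppose that $Q$ occurs at least $1+d/(2q^2)$ times. The \emph{switch} of $P$ with \emph{pivot} $Q$ replaces one copy each of $(a,b)$ and $(x,y)$ by $(a,y)$ and $(x,b)$.
\end{definition}

Performing a switch directly in a table will in general spoil two row sums. However, two switches in different blocks with the same value of $a-x$ can cancel each other, once their four patterns are brought into the same two rows. The condition on the pivot is what lets us bring them there.

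\begin{example}
Let $G=\ZZ_3$. We want to switch $(1,1)$ with pivot $(0,0)$ in both of the first two blocks of the table on the left:
\[
\setlength{\arraycolsep}{4pt}
\left[\begin{array}{cc|cc|cc}
1&1&1&2&1&0\\ 2&1&1&1&0&1\\ 0&0&0&0&0&0\\ 0&0&0&0&0&0
\end{array}\right]
\rightsquigarrow
\left[\begin{array}{cc|cc|cc}
0&0&1&2&0&0\\ 2&1&0&0&0&0\\ \mathbf1&1&\mathbf0&0&1&0\\ \mathbf0&0&\mathbf1&1&0&1
\end{array}\right]
\rightsquigarrow
\left[\begin{array}{cc|cc|cc}
0&0&1&2&0&0\\ 2&1&0&0&0&0\\ \mathbf0&1&\mathbf1&0&1&0\\ \mathbf1&0&\mathbf0&1&0&1
\end{array}\right].
\]
First we exchange rows $1,3$ on blocks $1,3$, and rows $2,4$ on blocks $2,3$. This changes no profile. Exchanging the bold entries then performs both switches.
\end{example}

The proof has three steps:
\begin{enumerate}
\item[(i)] any two profiles with the same margins can be made equal by switches (Lemma~\ref{lem:profiles});
\item[(ii)] if switches are prescribed in many blocks, two of them can be performed as in the example (Lemma~\ref{lem:double});
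\item[(iii)] so the total number of switches still needed can be decreased until some block needs none (Lemma~\ref{lem:agree}).
\end{enumerate}

\subsection{Proof}

The first lemma concerns profiles alone and does not use the group law.

\begin{lemma}\label{lem:profiles}
Let $d\ge4q^2$. Any two profiles $M,M'$ with the same margins can be made equal by applying a sequence of switches to each.
\end{lemma}

\begin{proof}
Suppose that $D=M-M'$ is nonzero. Switches preserve margins, so it suffices to decrease $\|D\|$, the sum of the absolute values of the entries of $D$.

Let $Q=(x,y)$ be the position of the largest entry found in $M$ or $M'$. By symmetry we may assume that this entry belongs to $M$. Then $D(Q)\ge0$ and
\[
M(Q)\ \ge\ d/q^2\ \ge\ 2+d/(2q^2),
\]
so $Q$ can be the pivot of two successive switches in $M$. Choose $(a,b)$ with $D(a,b)>0$, taking $(a,b)=Q$ if $D(Q)>0$. All rows and columns of $D$ sum to zero, so we can successively find $a',b',a''$ with
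\begin{equation}\label{eq:path}
D(a,b)>0,\qquad D(a',b)<0,\qquad D(a',b')>0,\qquad D(a'',b')<0.
\end{equation}
The signs force $a\ne a'$, $b\ne b'$ and $a'\ne a''$, so these four positions are distinct.

If $D(Q)>0$, switch $(a',b')$ with pivot $Q=(a,b)$ in $M$. The first three entries in \eqref{eq:path} each move one step towards zero, and the only other change is that $D(a,b')$ grows by one. Thus $\|D\|$ decreases.

If $D(Q)=0$, then $Q$ is none of the four positions, and it can also be a pivot twice in $M'$. With pivot $Q$, switch $(a,b)$ and $(a',b')$ in $M$, and switch $(a',b)$ and $(a'',b')$ in $M'$. Removing these four patterns lowers $\|D\|$ by four. Both profiles lose two copies of $Q$, and both gain $(x,b)$, $(x,b')$ and $(a',y)$; this does not affect $D$. Finally, $M$ gains $(a,y)$ and $M'$ gains $(a'',y)$, which raises $\|D\|$ by at most two. Again $\|D\|$ decreases.
\end{proof}

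Exchanging two rows on a union of blocks changes no profile. The next lemma provides quadratic moves of this kind that involve few blocks.

\begin{lemma}\label{lem:blocks}
Given flows $u,v$ and a block $k$, there is a set of at most $q$ blocks, containing $k$, over whose union $u$ and $v$ have the same sum.
\end{lemma}

\begin{proof}
Let $h_j$ be the sum of the entries of $u-v$ in block $j$. Take a smallest set $Z\ni k$ with $\sum_{j\in Z}h_j=0$; the set of all blocks is a candidate. Any sequence of $q$ elements of $G$ has a nonempty subsequence with sum zero, because two of its $q+1$ partial sums coincide. So if $|Z|>q$, we could delete a nonempty subset of $Z\setminus\{k\}$ from $Z$, contrary to minimality.
\end{proof}

\begin{lemma}\label{lem:double}
Let $T$ be a table, and let a switch of $M_k(T)$ be prescribed for each of $8q^6$ blocks $k$. Then at most three quadratic moves suffice to perform two of these switches and leave the profiles of all other blocks unchanged.
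\end{lemma}

\begin{proof}
Say that in block $k$ we are to switch $P_k=(a_k,b_k)$ with pivot $Q_k=(x_k,y_k)$. Keep $8q^5$ blocks for which $a_k-x_k$ has the same value. For each of them, at least $d^2/(4q^4)$ ordered pairs of distinct rows show $Q_k$ in block $k$ in both rows. There are fewer than $d^2$ ordered pairs of distinct rows in all. By double counting, there are distinct rows $v,w$ and a set $L$ of $2q$ of the kept blocks such that both $v$ and $w$ show $Q_k$ in every block $k\in L$.

For each $k\in L$ choose a row $u_k$ showing $P_k$ in block $k$. It is neither $v$ nor $w$, since $P_k\ne Q_k$. Let $V_k\ni k$ and $W_k\ni k$ be the sets that Lemma \ref{lem:blocks} gives for $u_k,v$ and for $u_k,w$, respectively. Of the $2q(2q-1)$ ordered pairs $(k,l)$ of distinct elements of $L$, at most $2q(q-1)$ have $l\in V_k$, and at most $2q(q-1)$ have $k\in W_l$. So we can fix distinct $k,l\in L$ with
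\[
l\notin V_k\qquad\text{and}\qquad k\notin W_l .
\]

Exchange $u_k$ and $v$ on $V_k$. Row $v$ now shows $P_k,Q_l$ in blocks $k,l$. If $u_l$ is the row $u_k$, then this row now shows $Q_k,P_l$. Otherwise $u_l$ and $w$ are still untouched, and we exchange them on $W_l$, after which $w$ shows $Q_k,P_l$. In either case no profile has changed, and the table has two rows whose blocks $k,l$ are as on the left below:
\[
\left[\begin{array}{cc|cc} a_k&b_k&x_l&y_l\\ x_k&y_k&a_l&b_l\end{array}\right]
\rightsquigarrow
\left[\begin{array}{cc|cc} x_k&b_k&a_l&y_l\\ a_k&y_k&x_l&b_l\end{array}\right].
\]
Since $a_k+x_l=x_k+a_l$, the displayed exchange is a quadratic move. It performs the switches prescribed in blocks $k$ and $l$.
\end{proof}

\begin{lemma}\label{lem:agree}
Let $T_0,T_1$ be compatible $d\times n$ tables with $d\ge4q^2$ and $n\ge32q^6$. After quadratic moves on both tables, we have $M_k(T_0)=M_k(T_1)$ for some $k$.
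\end{lemma}

\begin{proof}
Let $\delta_k$ be the least total number of switches needed to make $M_k(T_0)$ and $M_k(T_1)$ equal. It is finite by Lemma \ref{lem:profiles}. Suppose that every $\delta_k$ is positive, and for each $k$ prescribe the first switch of a shortest sequence. This gives at least $16q^6$ switches, so $8q^6$ of them concern the same table. Applying Lemma \ref{lem:double} to that table decreases two of the $\delta_k$ and preserves the others. We repeat this until some $\delta_k$ is zero.
\end{proof}

It remains to add two columns together, as in the proof of \cite[Theorem 3.12]{MV}.

\begin{theorem}\label{thm:main}
For $n\ge32q^6$ we have $\phi(G,n)\le\max\{4q^2,\phi(G,n-1)\}$. In particular, $\phi(G)$ is finite.
\end{theorem}

\begin{proof}
Put $e=\max\{4q^2,\phi(G,n-1)\}$. By Lemma \ref{lem:markov}, we must connect two given compatible $d\times n$ tables $T_0,T_1$ by moves of degree at most $e$. If $d\le e$, one move is enough. Otherwise, by Lemma \ref{lem:agree}, we may assume that $M_k(T_0)=M_k(T_1)$ for some $k$.

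Let $\hat T_i$ be obtained from $T_i$ by replacing the two columns of block $k$ with their sum. The tables $\hat T_0,\hat T_1$ are compatible and have $n-1$ columns, so moves of degree at most $e$ lead from $\hat T_0$ to $\hat T_1$. Each move permutes the entries of every column within a set of at most $e$ rows. We lift it to $T_0$ by applying the permutation of the summed column to both columns of block $k$. The lifted moves preserve row sums and the profile of block $k$. Hence we may also assume that $\hat T_0=\hat T_1$.

Now $T_0$ and $T_1$ agree outside block $k$. For $g\in G$, consider the rows in which the summed column has the entry $g$. In both tables these rows carry the same multiset of patterns in block $k$, namely the patterns $(a,b)$ of the common profile with $a+b=g$. Transposing two such patterns is a quadratic move, and these transpositions turn $T_0$ into $T_1$. This proves the inequality.

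By induction, $\phi(G)$ is at most the maximum of $4q^2$ and the numbers $\phi(G,n)$ with $n<32q^6$. Each of these is finite by the Hilbert Basis Theorem.
\end{proof}

We end the section with two complements.

\begin{remark}[{\bf An explicit bound}]\label{rem:bound}
By \cite[Theorem 4.7]{St}, the toric ideal of an integer $r\times s$ matrix of rank $r$ is generated in degrees at most $(r+1)(s-r)\Delta$, where $\Delta$ is the largest absolute value of an $r\times r$ minor. For $I_n$, after deleting dependent rows, we have $r\le nq$ and $s=q^{n-1}$. Each column is a $0/1$ vector with at most $n$ ones, so $\Delta\le n^{nq/2}$ by Hadamard's inequality. With $N=32q^6$ and $q\ge2$, Theorem \ref{thm:main} gives
\[
\phi(G)\le (Nq+1)\,q^{N}N^{Nq/2}=\exp\bigl(O(q^7\log q)\bigr).
\]
\end{remark}

\begin{remark}[{\bf Stabilization}]\label{rem:stable}
Lemma \ref{lem:agree} also holds for $d<4q^2$. Suppose that all $D_k=M_k(T_0)-M_k(T_1)$ are nonzero. By the computation in the first case of Lemma \ref{lem:profiles}, each $\|D_k\|$ can be decreased by transposing two entries in column $2k-1$ of $T_0$, if we disregard row sums. There are at least $16q^6$ values of $k$ and fewer than $16q^4$ pairs of rows, so $q$ of these transpositions involve the same two rows. A nonempty subset of them preserves the row sums, and thus forms a quadratic move that decreases $\sum_k\|D_k\|$. We repeat this until some $D_k$ is zero.

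Consequently, $4q^2$ can be replaced by $2$ in Theorem \ref{thm:main}. For $q\ge2$ and $n\ge4$ the ideal $I_n$ is nonzero and contains no linear forms, so $\phi(G,n)\ge2$. Moreover $\phi(G,n-1)\le\phi(G,n)$, because setting $z_f=0$ whenever $f_n\ne0$ maps $I_n$ onto $I_{n-1}$. Therefore $\phi(G,n)=\phi(G)$ for all $n\ge32q^6$.
\end{remark}

\section{Open questions}\label{sec:open}

Our argument does not settle the following two conjectures, both of which are discussed in \cite[Section 4]{MV}.

\begin{conjecture}[{\cite[Conjecture 29]{SS}}]
The phylogenetic complexity of $G$ is at most $|G|$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 9.3]{M13}}]
The equality $\phi(G,n+1)=\max\{2,\phi(G,n)\}$ holds for all $n\ge3$.
\end{conjecture}

By Remark \ref{rem:stable}, for a given nontrivial group both conjectures only have to be checked for $n\le32|G|^6$. We have not tried to optimize this threshold. Since Lemma \ref{lem:double} needs many blocks to choose from, the method gives no information about claw trees with few leaves.

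\end{document}
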